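\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\fl}{\mathfrak l}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}

\title{Higher theta lifts of ladder representations\\
by descent to rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Droschl computed the higher theta lifts of ladder representations from
$\GL_n(D)$ to $\GL_m(D)$ for $m\ge n$, using BGG resolutions and zeta
integrals. We give an elementary proof of his theorem. The formula extends to
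$m<n$, and the extended formula follows by one induction on $m$, starting at
$m=0$. The only homology computed directly is that of the group $\ZZ$.
\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field and $D$ a central division
$F$-algebra of degree $e$. Put $G_n=\GL_n(D)$ and
$\nu=|\operatorname{Nrd}|^e$. Representations are smooth and complex, and
$\one_n$ is the trivial representation of $G_n$. The Weil representation of
$G_n\times G_m$ is the Schwartz space $\cS(M_{n,m}(D))$ with the action
\[
 (\omega_{n,m}(g,h)\varphi)(X)=\nu(g)^{-m/2}\nu(h)^{n/2}\varphi(g^{-1}Xh).
\]
The higher theta lifts of an irreducible representation $\pi$ of $G_n$ are
\[
 \Theta^r_m(\pi)=\bigl(\Ext^r_{G_n}(\omega_{n,m},\pi)_{\mathrm{sm}}\bigr)^\vee ,
\]
where the subscript denotes the $G_m$-smooth vectors.

Let $\chi$ be a character of $F^\times$, pulled back by the reduced norm, and
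let $[b,a]_\chi$ be the segment $(\chi\nu^b,\chi\nu^{b-1},\dots,\chi\nu^a)$.
A \emph{ladder} \cite{LM14} is a multisegment
\[
 \fl=[b_1,a_1]_\chi+\dots+[b_k,a_k]_\chi,\qquad
 a_1>\dots>a_k,\quad b_1>\dots>b_k,\quad a_h\le b_h,
\]
with all endpoint differences integral. Let $\pi=L(\fl)$ be its Langlands
quotient, a representation of $G_n$. Fix $m\ge0$ and put
\[
 t=m-n,\qquad s=(t+1)/2 .
\]
Call $\fl$ \emph{critical} if $\chi\nu^{a_i}=\nu^s$ and
$\chi\nu^{b_j}=\nu^{-s}$ for some $i,j$. In that case put $d=j-i-t$ and
$\pi^*=L(\fl^*)$, where $\fl^*$ is obtained by deleting $a_i$ and $b_j$ and
pairing the remaining endpoints in order. If $\fl$ is not critical, put $d=0$.

\begin{theorem}[Droschl {\cite[Theorem 7.2]{Dr}}]\label{thm:up}
Suppose $m\ge n$.
\begin{enumerate}
\item[(a)] For $r>0$, the lift $\Theta^r_m(\pi)$ is isomorphic to
$(\pi^*)^\vee$ if $r\in\{d-1,d\}$, and is zero otherwise.
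\item[(b)] In the Grothendieck group, $[\Theta^0_m(\pi)]$ equals
$[\pi^\vee\times\one_t]$ if $d\ne1$, and
$[\pi^\vee\times\one_t]+[(\pi^*)^\vee]$ if $d=1$.
\item[(c)] Let $m=n$. If $d\neq1$, then $\Theta^0_n(\pi)\simeq\pi^\vee$. If
$d=1$, there is a nonsplit exact sequence
$0\to(\pi^*)^\vee\to\Theta^0_n(\pi)\to\pi^\vee\to0$.
\end{enumerate}
\end{theorem}

We prove this together with the following complement. For $m<n$ the pairing
that defines $\fl^*$ can produce pairs $[b,a]_\chi$ with $a>b$. Those with
$a=b+1$ are omitted, and $\pi^*=0$ if some pair has $a>b+1$.

\begin{theorem}\label{thm:down}
Suppose $0\le m<n$. For every $r\ge0$, the lift $\Theta^r_m(\pi)$ is
isomorphic to $(\pi^*)^\vee$ if $\fl$ is critical and $r\in\{d-1,d\}$, and is
zero otherwise.
\end{theorem}

\paragraph{Previous work.}
M\'inguez \cite{Mi} proved Howe duality for these pairs. Adams, Prasad and
Savin \cite{APS} introduced the higher lifts and computed their Euler
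characteristic. For $D=F$, Chen, Li, Long, Tang and Zou \cite{CLLTZ} proved
that the higher lifts to $m\ge n$ vanish when $L(\cdot,\pi)$ or
$L(\cdot,\pi^\vee)$ is holomorphic at $s$, and computed the lifts of characters
for all $m$. Wu \cite{Wu} computed $\Theta^0_m$ of Speh representations. The
case $m=0$ of Theorem~\ref{thm:down} is the cohomology of generalized Steinberg
representations, due to Casselman and Borel--Wallach (\cite{Ca},
\cite[X.4.7]{BW}; see also \cite[Corollary~2]{Or}). To my knowledge,
Theorem~\ref{thm:down} is new for general ladders.

The only earlier proof of Theorem~\ref{thm:up} that I know is the one in
\cite{Dr}. It has two parts. The first and much longer part treats $m=n$. It
transports a BGG coresolution of $\pi$ from category $\mathcal O$ by the
Arakawa--Suzuki functor, proves that the terms are acyclic, computes the induced
differentials by Godement--Jacquet zeta integrals, identifies a subcomplex by
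Bruhat-order combinatorics, and applies Howe duality. (Renard \cite{Re} gives a
purely $p$-adic construction of the ladder resolution, which concerns only the
first of these steps.) The second part reduces $m>n$ to $m=n$ by an induction
on Jacquet modules.

\paragraph{What is new.}
We remove the first part entirely. Droschl's recursion passes from $(n,m)$ to
$(n-1,m-1)$ and $(n,m-1)$. We observe that, once Theorem~\ref{thm:down} is
added to the inductive statement, the recursion need not stop at $m=n$. It runs
down to $m=0$, and the same tools then reduce that case to the homology of
$\ZZ$. No resolution by standard or costandard modules is used, and no category
$\mathcal O$, Hecke algebra, Bruhat order or zeta integral.

There are three smaller simplifications. Working with homology avoids second
adjointness and Casselman duality. Allowing empty segments avoids a case
analysis of disappearing segments. The Fourier transform gives the nonsplitting
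in (c) without Howe duality.

The idea of comparing derivatives and then recognizing a ladder from them is
Droschl's \cite[\S7]{Dr}. The two filtrations of Section~\ref{sec:filt} are due
to Kudla \cite{Ku} and M\'inguez \cite{Mi}, and the Fourier symmetry is also
exploited in \cite{CLLTZ,Wu}. We prove all that we need of these, and assume
only the general facts listed in Section~\ref{sec:facts}. We do not treat the
additional result of \cite{Dr} on balanced multisegments.

\section{Standard facts}\label{sec:facts}

\paragraph{Segments.}
Let $P_{a,b}\subset G_{a+b}$ be the block upper triangular parabolic subgroup.
Its modulus character is $\nu^b\boxtimes\nu^{-a}$. We write $\times$ and
$J_{a,b}$ for the normalized induction and Jacquet functors.

For $x\in\ZZ$ and a representation $\Pi$ of $G_n$, let $\partial_x\Pi$ be the
generalized $\nu^x$-eigenspace of $G_1$ in $J_{1,n-1}\Pi$, viewed as a
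representation of $G_{n-1}$. It is zero if $n=0$. The functor $\partial_x$ is
exact on representations of finite length. Call a representation of finite
length \emph{integral} if the cuspidal supports of its constituents consist of
characters $\nu^x$ with $x\in\ZZ$. If $\Pi\ne0$ is integral and $n\ge1$, then
some $\partial_x\Pi$ is nonzero.

Until Section~\ref{sec:end} we use half-open intervals of integers. For
$a\le b$, let $\delta[a,b)$ be the essentially square-integrable representation
of $G_{b-a}$ with cuspidal support $\nu^a,\dots,\nu^{b-1}$. Let
$\eta[a,b)=\nu^{(a+b-1)/2}$ be the character of $G_{b-a}$ with the same
support. Both equal $\one_0$ if $a=b$. We use the geometric lemma and the
Langlands classification in the following form (\cite{BZ,Ze,Ta}; see
\cite{LM16} for all $D$ in all characteristics).

\begin{enumerate}
\item[(S1)] $\partial_x(\pi_1\times\pi_2)$ has a two-step filtration with
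graded pieces $\partial_x\pi_1\times\pi_2$ and $\pi_1\times\partial_x\pi_2$.
For $a<b$ one has $J_{1,b-a-1}\delta[a,b)=\nu^{b-1}\boxtimes\delta[a,b-1)$.
\item[(S2)] Factors $\delta$ with unlinked segments commute. If
$a'<a\le b'<b$, then $\delta[a',b')\times\delta[a,b)$ has two constituents: its
socle, and $\delta[a',b)\times\delta[a,b')$.
\item[(S3)] Let $\delta_h=\delta[a_h,b_h)$ with $b_1\ge\dots\ge b_k$. The
standard module $\delta_1\times\dots\times\delta_k$ has a unique irreducible
quotient. It occurs with multiplicity one and is the socle of the costandard
module $\delta_k\times\dots\times\delta_1$. This gives a bijection between
multisets of nonempty intervals and integral irreducible representations.
\end{enumerate}
The Langlands classification is also compatible with twists and contragredients.

\paragraph{Homology.}
Let $G$ be a product of groups $G_n$, and let $H_r(G,-)$ be the left derived
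functors of coinvariants on smooth representations. The tensor product of a
projective representation with any representation is projective. So
$H_r(G,V)=H_r((V\otimes R_\bullet)_G)$ for a projective resolution $R_\bullet$
of $\CC$. If a second such group acts on $V$ and commutes with $G$, then it acts
smoothly on $H_r(G,V)$, and $H_r(G,-)$ commutes with its parabolic induction and
Jacquet functors.

Let $G_p\times G_p$ act on $\cS(G_p)$ by left and right translation. A twist by
$\nu^c\boxtimes\nu^{-c}$ does not change its isomorphism class, as one sees by
multiplying functions by a power of $\nu$.

\begin{enumerate}
\item[(H1)] If $\pi$ is admissible, then $\Ext^r_G(V,\pi)$ is the linear dual
of $H_r(G,V\otimes\pi^\vee)$.
\item[(H2)] For a parabolic subgroup $P$ with Levi factor $M$ and normalized
functors $i_P$, $J_P$, one has
$H_r(G,i_PV\otimes W)\simeq H_r(M,V\otimes J_PW)$.
\item[(H3)] For a representation $W$ of $G_p\times G$, one has
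$H_r(G_p\times G,\cS(G_p)\otimes W)\simeq H_r(G,W)$. One translation action is
used to form the homology. The other corresponds to the action of $G_p$ on $W$.
\item[(H4)] If a character $\eta$ and an irreducible representation $\sigma$ of
$G$ have different cuspidal supports, then $H_r(G,\eta^{-1}\otimes\sigma)=0$
for all $r$.
\end{enumerate}
The isomorphisms are natural. In degree zero, (H1) is the tensor--Hom
adjunction, (H2) is Frobenius reciprocity, and (H3) is given by
$f\otimes w\mapsto\int f(y)\,y^{\pm1}w\,dy$. For higher degrees, take a
projective resolution of $V$ in (H1) and of $W$ in (H2) and (H3). The functor
$J_P$ and restriction to $G$ preserve projectives, since they have exact right
adjoints. Finally, (H4) follows from (H1), since an element of the Bernstein
centre \cite{Be} acts on $\sigma$ and $\eta$ by different scalars.

\section{Derivatives of ladders}

Let $A=\{a_1>\dots>a_k\}$ and $B=\{b_1>\dots>b_k\}$ be sets of integers of the
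same size. If $a_h\le b_h$ for all $h$, let $L(A,B)$ be the irreducible
representation attached by (S3) to the $\delta_h=\delta[a_h,b_h)$. Empty
intervals are allowed. Otherwise put $L(A,B)=0$.

Call $x$ a \emph{descent} of $B$ if $x+1\in B$ and $x\notin B$. In that case
let $B^x$ be $B$ with $x+1$ replaced by $x$. The following lemma is well known
\cite{KL}; we include a proof valid over $D$.

\begin{lemma}\label{lem:der}
If $x$ is a descent of $B$, then $\partial_xL(A,B)\simeq L(A,B^x)$. Otherwise
$\partial_xL(A,B)=0$.
\end{lemma}

\begin{proof}
We may assume $L=L(A,B)\ne0$. By (S1), we may also assume $x+1=b_h>a_h$ for
some $h$, since otherwise both sides vanish. Then $\partial_x$ acts on the
standard and costandard modules by replacing $\delta_h$ with $\delta[a_h,x)$.

Suppose $x\notin B$. Then $\partial_xL$ is a quotient of the standard module of
$L(A,B^x)$ and embeds in its costandard module. By (S3) it is $L(A,B^x)$ or
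zero. Now $\delta_h\hookrightarrow\nu^x\times\delta[a_h,x)$, and $\nu^x$
commutes with $\delta_{h+1},\dots,\delta_k$. So $L$ embeds in a product
beginning with $\nu^x$, and $\partial_xL\neq0$.

Suppose $x\in B$, so that $x=b_{h+1}$. The product $\delta_{h+1}\times\delta_h$
and its constituent $\delta[a_{h+1},x+1)\times\delta[a_h,x)$ have the same image
under $\partial_x$. By (S2), $\partial_x$ kills the socle $L_0$ of
$\delta_{h+1}\times\delta_h$. Since $L$ embeds in
$\delta_k\times\dots\times L_0\times\dots\times\delta_1$, we get
$\partial_xL=0$.
\end{proof}

\begin{lemma}\label{lem:rec}
Let $m\ge1$. Let $\Pi$ be an integral representation of $G_m$, and let $L$ be
zero or a representation $L(A,B)$ of $G_m$. If
$\partial_x\Pi\simeq\partial_xL$ for all $x\in\ZZ$, then $\Pi\simeq L$.
\end{lemma}

\begin{proof}
If $\Pi=0$, then all $\partial_xL$ vanish and $L=0$. Otherwise let $\rho$ be any
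constituent of $\Pi$, and choose $x$ with $\partial_x\rho\ne0$. By
Lemma~\ref{lem:der}, $\tau=\partial_xL$ is irreducible and $\partial_x\tau=0$.
Hence $\partial_x\rho\simeq\tau$, and $\rho$ occurs only once in $\Pi$. By
Frobenius reciprocity, both $\rho$ and $L$ embed in $\nu^x\times\tau$. Since
$\partial_x(\nu^x\times\tau)\simeq\tau$, only one constituent of
$\nu^x\times\tau$ survives $\partial_x$. Thus $\rho\simeq L$.
\end{proof}

\section{Two filtrations}\label{sec:filt}

For all $n,m\ge0$, let
$\Omega_{n,m}=\omega_{n,m}\otimes(\nu^s\boxtimes\nu^{-s})$, where
$s=(m-n+1)/2$. The action on it is
\begin{equation}\label{eq:Omega}
 \varphi\longmapsto\nu(g)^{(1-n)/2}\,\nu(h)^{n-(m+1)/2}\,\varphi(g^{-1}Xh).
\end{equation}
For a representation $\sigma$ of $G_n$ put
\[
 T^m_r(\sigma)=H_r(G_n,\Omega_{n,m}\otimes\sigma),\qquad \beta=n-m .
\]
This is a representation of $G_m$. The twist moves the two critical endpoints
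to $0$ and $\beta$.

Fix a nontrivial additive character $\psi$ of $F$. The Fourier transform
$\hat\varphi(Y)=\int\varphi(X)\psi(\operatorname{Trd}XY)\,dX$, for
$Y\in M_{m,n}(D)$, sends $\varphi(g^{-1}Xh)$ to
$\nu(g)^m\nu(h)^{-n}\hat\varphi(h^{-1}Yg)$. Therefore
\begin{equation}\label{eq:Fourier}
 \text{the Fourier transform intertwines }\omega_{n,m}(g,h)
 \text{ with }\omega_{m,n}(h,g).
\end{equation}

\begin{lemma}[Filtration by rank]\label{lem:rank}
The representation $\Omega_{n,m}$ has a filtration with graded pieces $\Xi_p$,
$0\le p\le\min(n,m)$, such that
\begin{equation}\label{eq:rank}
 H_r(G_n,\Xi_p\otimes\sigma)\simeq
 H_r\bigl(G_{n-p},\,\eta[p-m,\beta)^{-1}\otimes J_{n-p,p}\sigma\bigr)
 \times\eta[p-m,0).
\end{equation}
In particular, the piece $p=n$ exists only if $\beta\le0$, and it contributes
only $\sigma\times\eta[\beta,0)$, in degree zero.
\end{lemma}

\begin{proof}
After Fourier transform, the action \eqref{eq:Omega} becomes
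$\nu(g)^{m+(1-n)/2}\nu(h)^{-(m+1)/2}\hat\varphi(h^{-1}Yg)$. Filter by the rank
$p$ of $Y$. Taking kernel and image fibres the matrices of rank $p$ over
$G_n/P_{n-p,p}\times G_m/P_{p,m-p}$. The fibre over the base point consists of
the matrices $\left(\begin{smallmatrix}0&y\\0&0\end{smallmatrix}\right)$ with
$y\in G_p$. On it, a pair $(g,h)$ with diagonal blocks $(g_1,g_2)$ and
$(h_1,h_2)$ replaces $y$ by $h_1^{-1}yg_2$.

So $\Xi_p$ is the normalized induction from $P_{n-p,p}\times P_{p,m-p}$ of a
twist of $\cS(G_p)$. After dividing by the square roots of the modulus
characters, the exponents of $\nu$ on $g_1,g_2,h_1,h_2$ are
\[
 m+\frac{1-n-p}2,\qquad m+\frac{1-p}2,\qquad -m-\frac{1-p}2,\qquad
 \frac{p-m-1}2 .
\]
The middle two are opposite, so they are absorbed by $\cS(G_p)$. The outer two
give $\eta[p-m,\beta)^{-1}$ and $\eta[p-m,0)$. Now apply (H2) and (H3).
\end{proof}

\begin{cor}\label{cor:van}
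Let $\sigma$ be an irreducible representation of $G_n$. Suppose either that its
cuspidal support contains no $\nu^x$ with $x\in\ZZ$, or that $\sigma=L(A,B)$
with $\beta\notin B$. Then $T^m_r(\sigma)=0$ whenever $r>0$ or $\beta>0$.
\end{cor}

\begin{proof}
We show that \eqref{eq:rank} vanishes for $p<n$. If not, then by (H4) some
constituent of $J_{n-p,p}\sigma$ has first factor with cuspidal support
$\nu^{p-m},\dots,\nu^{\beta-1}$. This is impossible in the first case. In the
second, it means that $\partial_{p-m},\dots,\partial_{\beta-1}$, applied in some
order, do not kill $L(A,B)$. But by Lemma~\ref{lem:der}, none of these functors
can put $\beta$ into $B$, and $\partial_{\beta-1}$ gives zero when
$\beta\notin B$.
\end{proof}

\begin{lemma}[Filtration by the first column]\label{lem:col}
Let $m\ge1$, $x\in\ZZ$, and let $\sigma$ be a representation of $G_n$ of finite
length. If $x\ne\beta$, then
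$\partial_xT^m_r(\sigma)\simeq T^{m-1}_r(\partial_x\sigma)$. For $x=\beta$ there
is a long exact sequence
\begin{equation}\label{eq:les}
 \cdots\to T^{m-1}_r(\partial_\beta\sigma)\to\partial_\beta T^m_r(\sigma)
 \to T^{m-1}_r(\sigma)\to T^{m-1}_{r-1}(\partial_\beta\sigma)\to\cdots .
\end{equation}
\end{lemma}

\begin{proof}
We claim that there is an exact sequence of representations of
$G_n\times G_1\times G_{m-1}$
\begin{equation}\label{eq:Kudla}
 0\to i_{P_{1,n-1}}\bigl(\cS(G_1)\otimes\Omega_{n-1,m-1}\bigr)
 \to J_{1,m-1}\Omega_{n,m}\to\nu^\beta\boxtimes\Omega_{n,m-1}\to0 ,
\end{equation}
where the first term is zero if $n=0$. Let $(h_1,h_2)\in G_1\times G_{m-1}$.
With the normalization of $J_{1,m-1}$, the factor $\nu(h)^{n-(m+1)/2}$ in
\eqref{eq:Omega} becomes $\nu(h_1)^\beta\nu(h_2)^{n-m/2}$. The unipotent radical
$U$ of $P_{1,m-1}$ fixes every matrix with first column zero. Restriction to
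these matrices gives the last term of \eqref{eq:Kudla}.

The remaining matrices fibre over $G_n/P_{1,n-1}$ by the span of the first
column. The fibre over the base point consists of the matrices
$\left(\begin{smallmatrix}y&z\\0&X'\end{smallmatrix}\right)$ with $y\in G_1$.
The group $U\simeq D^{m-1}$ acts by $z\mapsto z+yu$. So integration over $z$
identifies the $U$-coinvariants of the functions on the fibre with
$\cS(G_1)\otimes\cS(M_{n-1,m-1}(D))$. Let $(g_1,g_2)\in G_1\times G_{n-1}$. The
integration contributes the Jacobian $\nu(g_1)^{m-1}\nu(h_2)^{-1}$, and
normalizing the induction contributes $\nu(g_1)^{(1-n)/2}\nu(g_2)^{1/2}$. The
total exponents on $g_1,h_1,g_2,h_2$ are
\[
 -\beta,\qquad\beta,\qquad\frac{2-n}2,\qquad n-1-\frac m2 .
\]
The first two are absorbed by $\cS(G_1)$, and the last two are those of
$\Omega_{n-1,m-1}$. This proves \eqref{eq:Kudla}.

Apply $H_\bullet(G_n,-\otimes\sigma)$. By (H2) and (H3) we get a long exact
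sequence
\[
 \cdots\to H_r(G_{n-1},\Omega_{n-1,m-1}\otimes J_{1,n-1}\sigma)
 \to J_{1,m-1}T^m_r(\sigma)\to\nu^\beta\boxtimes T^{m-1}_r(\sigma)\to\cdots .
\]
Since $J_{1,n-1}\sigma$ has finite length, $G_1$ acts locally finitely on the
outer terms, hence on all terms. So taking generalized $\nu^x$-eigenspaces
preserves exactness.
\end{proof}

\section{Rank zero}

We have $T^0_r(\sigma)=H_r(G_n,\eta[0,n)^{-1}\otimes\sigma)$. For $n\geq1$, the
irreducible representations with cuspidal support $\nu^0,\dots,\nu^{n-1}$ are,
by (S3),
\[
 \sigma_{n,S}=L(S\cup\{0\},\,S\cup\{n\}),\qquad S\subset\{1,\dots,n-1\}.
\]

\begin{lemma}\label{lem:zero}
The space $T^0_r(\sigma_{n,S})$ is $\CC$ for $r\in\{n-|S|-1,\ n-|S|\}$, and is
zero otherwise.
\end{lemma}

\begin{proof}
We use induction on $n$. The group $D^\times$ is an extension of $\ZZ$ by a
compact group. So for $n=1$ the space is $H_r(D^\times,\CC)=H_r(\ZZ,\CC)$, as
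required.

Let $n\ge2$, and put $\sigma=\sigma_{n,S}$ and
$\tau=\sigma_{n-1,S\setminus\{n-1\}}$. We apply Section~\ref{sec:filt} with
$m=1$, so that $\beta=n-1>0$.

If $\beta\notin S$, then $\partial_\beta\sigma=\tau$ by Lemma~\ref{lem:der}, and
all $T^1_r(\sigma)$ vanish by Corollary~\ref{cor:van}. So \eqref{eq:les} gives
$T^0_r(\sigma)\simeq T^0_{r-1}(\tau)$.

If $\beta\in S$, then $\partial_\beta\sigma=0$, and \eqref{eq:les} gives
$T^0_r(\sigma)\simeq\partial_\beta T^1_r(\sigma)$. We compute $T^1_r(\sigma)$ by
\eqref{eq:rank}. By (H4) the piece $p=0$ contributes nothing, and for $p=1$ only
the constituents of $J_{n-1,1}\sigma$ with second factor $\nu^\beta$ contribute.
By (S3), $\sigma\hookrightarrow\tau\times\nu^\beta$, and $\nu^\beta$ is not in
the support of $\tau$. Frobenius reciprocity and the geometric lemma show that
there is exactly one such constituent, namely $\tau\boxtimes\nu^\beta$. Hence
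$T^1_r(\sigma)\simeq T^0_r(\tau)\otimes\nu^\beta$, and
$T^0_r(\sigma)\simeq T^0_r(\tau)$.

In both cases the claim for $\sigma$ follows from the claim for $\tau$.
\end{proof}

\begin{cor}\label{cor:fin}
Let $\sigma$ be a representation of $G_n$ of finite length. The $T^m_r(\sigma)$
have finite length, vanish for large $r$, and are integral if $\sigma$ is. If
$m\ge n$, then
\[
 \sum_r(-1)^r[T^m_r(\sigma)]=[\sigma\times\eta[\beta,0)].
\]
\end{cor}

\begin{proof}
Let $p<n$, and let $\sigma_1\boxtimes\sigma_2$ be a constituent of
$J_{n-p,p}\sigma$. By (H4) and a twist of Lemma~\ref{lem:zero}, its contribution
to \eqref{eq:rank} is either zero, or one copy of $\sigma_2\times\eta[p-m,0)$ in
each of two consecutive degrees. All assertions now follow from
Lemma~\ref{lem:rank} and long exact sequences.
\end{proof}

\section{The induction}

Let $A,B\subset\ZZ$ be finite sets of the same size, $\beta\in\ZZ$ and $r\ge0$.
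Write $A_{>x}=\{a\in A:a>x\}$, $A'=A\setminus\{0\}$ and
$B'=B\setminus\{\beta\}$. Put
\[
 d_\beta(A,B)=\beta+|B_{>\beta}|-|A_{>0}|
\]
and
\[
 C^\beta_r(A,B)=
 \begin{cases}
 L(A',B')&\text{if }0\in A,\ \beta\in B\text{ and }d_\beta(A,B)\in\{r,r+1\},\\
 0&\text{otherwise.}
 \end{cases}
\]

Let $\mu_{A,B}(x)=|B_{>x}|-|A_{>x}|$. Then $L(A,B)\ne0$ if and only if
$\mu_{A,B}\ge0$. In that case $\mu_{A,B}(x)$ is the multiplicity of $\nu^x$ in
the cuspidal support. If $0\in A$ and $\beta\in B$, then
\begin{equation}\label{eq:mu}
 \mu_{A,B}=\mu_{A',B'}+1_{[0,\beta)}-1_{[\beta,0)} ,
\end{equation}
where at least one of the two intervals is empty. We note that
\begin{equation}\label{eq:null}
 L(A,B)=0\quad\Longrightarrow\quad C^\beta_r(A,B)=0 .
\end{equation}
Indeed, suppose $C^\beta_r(A,B)\ne0$. Then $\mu_{A,B}\ge0$ outside $[\beta,0)$
by \eqref{eq:mu}. For $\beta\le x<0$ we have
\[
 \mu_{A,B}(x)\ge\bigl(|B_{>\beta}|-(x-\beta)\bigr)-\bigl(|A_{>0}|-x\bigr)
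 =d_\beta(A,B)\ge r\ge0 .
\]

\begin{prop}\label{prop:main}
Let $\sigma=L(A,B)$ be a nonzero representation of $G_n$. Let $m,r\ge0$ and
$\beta=n-m$. If $r>0$ or $\beta>0$, then $T^m_r(\sigma)\simeq C^\beta_r(A,B)$.
\end{prop}

\begin{proof}
We use induction on $m$, for all $n$ at once. Write $T=T^m_r(\sigma)$ and
$C=C^\beta_r(A,B)$.

Let $m=0$, so that $\beta=n$. If $n=0$, then $r>0$, $A=B$ and $d_0(A,B)=0$, so
$T=C=0$. Let $n\ge1$. Both $T$ and $C$ vanish unless $\mu_{A,B}=1_{[0,n)}$. For
$T$ this is (H4). For $C$ it follows from \eqref{eq:mu}, since a representation
of $G_0$ has empty support. If $\mu_{A,B}=1_{[0,n)}$, then $A=E\cup\{0\}$ and
$B=E\cup\{n\}$ for a set $E$ containing neither $0$ nor $n$. Put $S=E\cap(0,n)$.
Then $\sigma=\sigma_{n,S}$, $L(A',B')=\CC$ and $d_n(A,B)=n-|S|$. So
Lemma~\ref{lem:zero} gives $T\simeq C$.

Let $m\ge1$. By Corollary~\ref{cor:van} we may assume $\beta\in B$. By
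Corollary~\ref{cor:fin} and Lemma~\ref{lem:rec}, it suffices to show
$\partial_xT\simeq\partial_xC$ for every $x\in\ZZ$.

\emph{Case $x\ne\beta$.} Lemmas~\ref{lem:col} and~\ref{lem:der} and the
induction hypothesis give
\[
 \partial_xT\simeq T^{m-1}_r(\partial_x\sigma)\simeq
 \begin{cases}
 C^\beta_r(A,B^x)&\text{if $x$ is a descent of $B$},\\
 0&\text{otherwise.}
 \end{cases}
\]
(If $L(A,B^x)=0$, use \eqref{eq:null} in place of the induction hypothesis.)
For $x=\beta-1$ this is zero because $\beta\notin B^x$, and $\partial_xC=0$
because $\beta\notin B'$. Any other $x$ is a descent of $B$ exactly when it is a
descent of $B'$. When it is, we have
\[
 \beta\in B^x,\qquad B^x\setminus\{\beta\}=(B')^x,\qquad
 d_\beta(A,B^x)=d_\beta(A,B).
\]
So $\partial_xT\simeq\partial_xC$ by Lemma~\ref{lem:der}.

\emph{Case $x=\beta$.} Since $\beta\in B$, we have $\partial_\beta\sigma=0$. So
\eqref{eq:les} and the induction hypothesis give
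\[
 \partial_\beta T\simeq T^{m-1}_r(\sigma)\simeq C^{\beta+1}_r(A,B).
\]
If $\beta+1\notin B$, then this and $\partial_\beta C$ are both zero. If
$\beta+1\in B$, then $\beta$ is a descent of $B'$, and
\[
 B\setminus\{\beta+1\}=(B')^\beta,\qquad d_{\beta+1}(A,B)=d_\beta(A,B).
\]
So $\partial_\beta T\simeq\partial_\beta C$ by Lemma~\ref{lem:der}.
\end{proof}

\section{Proof of the theorems}\label{sec:end}

We return to the notation of the introduction. Put $\sigma=\nu^{-s}\pi^\vee$,
and note that $\beta=-t=1-2s$. The representation
$H_r(G_n,\omega_{n,m}\otimes\pi^\vee)=\nu^sT^m_r(\sigma)$ has finite length by
Corollary~\ref{cor:fin}. By (H1) its contragredient is
$\Ext^r_{G_n}(\omega_{n,m},\pi)_{\mathrm{sm}}$. Hence
\begin{equation}\label{eq:dict}
 \Theta^r_m(\pi)\simeq H_r(G_n,\omega_{n,m}\otimes\pi^\vee)=\nu^s\,T^m_r(\sigma).
\end{equation}

\paragraph{Theorem~\ref{thm:up}(a) and Theorem~\ref{thm:down}.}
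If the support of $\fl$ is not on the line $\nu^{s+\ZZ}=\nu^{-s+\ZZ}$, then
$\fl$ is not critical, and Corollary~\ref{cor:van} gives the required vanishing.
Otherwise absorb $\chi$ into the endpoints, so that they lie in $s+\ZZ$. Then
$\sigma=L(A,B)$ with
\[
 A=\{-s-b_h:1\le h\le k\},\qquad B=\{1-s-a_h:1\le h\le k\}.
\]
Thus $0\in A$ if and only if some $b_j=-s$, and $\beta\in B$ if and only if some
$a_i=s$. When both hold,
\[
 d_\beta(A,B)=-t+(k-i)-(k-j)=d,\qquad \nu^sL(A',B')=(\pi^*)^\vee .
\]
Both statements now follow from Proposition~\ref{prop:main} and \eqref{eq:dict}.

\paragraph{Theorem~\ref{thm:up}(b).}
Since $\eta[\beta,0)=\nu^{-s}\one_t$, Corollary~\ref{cor:fin} gives
\[
 \sum_r(-1)^r[\Theta^r_m(\pi)]=[\pi^\vee\times\one_t].
\]
By (a), the terms with $r>0$ vanish if $d\le0$, cancel if $d\ge2$, and sum to
$-[(\pi^*)^\vee]$ if $d=1$.

\paragraph{Theorem~\ref{thm:up}(c).}
For $d\ne1$ this is immediate from (b). Let $d=1$. By (b), $\Theta^0_n(\pi)$ has
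exactly two constituents, $\pi^\vee$ and $(\pi^*)^\vee$. They are distinct,
since $\fl$ has $k$ segments and $\fl^*$ has $k-1$. It suffices to show that
$(\pi^*)^\vee$ is not a quotient of $\Theta^0_n(\pi)$.

For irreducible $\pi_1,\pi_2$, equation \eqref{eq:dict} gives
\[
 \Hom_{G_n}(\Theta^0_n(\pi_1),\pi_2)\simeq
 \Hom_{G_n\times G_n}(\omega_{n,n},\pi_1\boxtimes\pi_2).
\]
By \eqref{eq:Fourier} the right side is symmetric in $\pi_1$ and $\pi_2$. So if
$(\pi^*)^\vee$ were a quotient of $\Theta^0_n(\pi)$, then $\pi$ would be a
quotient of $\Theta^0_n((\pi^*)^\vee)$. But $\fl^*$ has no lower endpoint
$\nu^{1/2}$, so its dual ladder has no upper endpoint $\nu^{-1/2}$ and is not
critical. The case $d\ne1$ then gives
$\Theta^0_n((\pi^*)^\vee)\simeq\pi^*\not\simeq\pi$, a contradiction. \qed

\end{document}
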